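\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{A^2}
\newcommand{\ddc}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title{\bf Local holomorphic Bergman isometries without completeness or pseudoconvexity}
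\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study germs of holomorphic maps between arbitrary bounded domains in $\C^n$ that multiply the Bergman metric by a constant $\lambda>0$. Every such germ extends to a biholomorphism between the two envelopes of holomorphy, outside closed pluripolar sets. In particular, a bounded pseudoconvex domain is determined up to pluripolar sets by the germ of its Bergman metric up to scale, with no completeness assumption. A version for Stein manifolds is also obtained. We further show that $\lambda=1$ exactly when the germ identifies the two domains up to Bergman-negligible sets. This is always the case for germs from a domain to itself, and in general under a mild boundary condition. As an application, every such germ between bounded domains with $C^{1,1}$ boundary, pseudoconvex or not, extends to a biholomorphism.
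\end{abstract}

\section{Introduction}

Two lines of research indicate that a small piece of the Bergman metric should determine the whole domain. The first concerns the analytic continuation of holomorphic isometries and goes back to Calabi \cite{C53}. For Bergman metrics the basic result is due to Mok \cite{M12}. A germ of holomorphic isometry, up to a constant, between bounded domains extends to the whole source if the target is Bergman complete. If both domains are complete and have the same dimension, the extension is a biholomorphism.

The second line starts from Lu's characterization of the ball by a complete Bergman metric of constant holomorphic sectional curvature \cite{L66}. After work of Dong and Wong \cite{DW22}, Huang and Li \cite{HL25} replaced completeness by pseudoconvexity, at the cost of removing a pluripolar set from the ball. Ebenfelt, Treuer and Xiao \cite{ETX25} then treated all bounded domains. There the removed set is \emph{Bergman-negligible}: it is closed, has measure zero, and every element of the Bergman space of its complement extends across it. For locally symmetric metrics see Loi and Palmieri \cite{LP26}.

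The two lines were joined in two recent papers. Yuan \cite[Theorem 1.1]{Y26} considered a globally defined map $f:D_1\to D_2$ between bounded domains in $\C^n$ with $f^*\omega_{D_2}=\lambda\omega_{D_1}$. When $D_1$ is pseudoconvex, he proved that $\lambda=1$ and that $f$ is a biholomorphism onto the complement of a pluripolar set. He and, independently, Ebenfelt, Treuer and Xiao \cite{ETX26} obtained the same conclusion for germs from a Stein manifold to a Bergman complete bounded domain. Sources that are not pseudoconvex are treated in both papers when $\lambda=1$ is assumed, and in \cite{ETX26} also for certain complete targets with large automorphism groups. In all these results the map is global or the target is complete.

Our first result makes no assumption on the two domains or on the set where the map is defined. We write $\wh D\supset D$ for the envelope of holomorphy of $D$.

\begin{theorem}\label{domain}
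Let $D_1,D_2\subset\C^n$ be bounded domains, let $U\subset D_1$ be a nonempty connected open set, and let $f:U\to D_2$ be a holomorphic map with $f^*\omega_{D_2}=\lambda\omega_{D_1}$ for some $\lambda>0$. Then there are closed pluripolar sets $E_j\subset\wh D_j$, with $E_1\cap U=\emptyset$, such that $f$ extends to a biholomorphism
\[F:\wh D_1\setminus E_1\to\wh D_2\setminus E_2 .\]
If $U=D_1$, one can take $E_1=\emptyset$.
\end{theorem}

Closed pluripolar sets do not affect the Bergman metric, so Yuan's theorem is the case $U=D_1=\wh D_1$. Both exceptional sets are needed in general, as the identity map between two differently punctured discs shows. The theorem has the following version for manifolds.

\begin{theorem}\label{stein}
Let $M_1,M_2$ be domains in Stein manifolds of dimension $n$. Assume that one of them admits a bounded holomorphic map to $\C^n$ of rank $n$ at some point. Then every local holomorphic Bergman isometry $f:U\subset M_1\to M_2$, with any constant $\lambda>0$, extends to a biholomorphism $\wh M_1\setminus E_1\to\wh M_2\setminus E_2$, where the $E_j$ are closed and pluripolar and $E_1\cap U=\emptyset$.

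If moreover $M_1$ and $M_2$ are Stein, for instance bounded pseudoconvex domains, then $\lambda=1$ and the extension maps $M_1\setminus E_1$ biholomorphically onto $M_2\setminus E_2$.
\end{theorem}

This removes completeness from \cite[Theorems 1.4 and 1.5]{Y26} and \cite[Theorem 1]{ETX26}. In those settings Mok's theorem allows one to take $U=M_1$, so that $E_1=\emptyset$. The rank $n$ cannot be lowered to $n-1$ (Remark \ref{sharp}).

To pass from the envelopes to the domains themselves, one needs precisely the equality $\lambda=1$.

\begin{theorem}\label{bonafide}
In the setting of Theorem \ref{domain}, $\lambda=1$ if and only if there are a complex manifold $X$ and open holomorphic embeddings $\iota_j:D_j\to X$ such that $\iota_2\circ f=\iota_1$ on $U$ and both sets $X\setminus\iota_j(D_j)$ are Bergman-negligible. If $\lambda=1$ and both domains have continuous boundary, then $f$ extends to a biholomorphism $D_1\to D_2$.
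\end{theorem}

Here continuous boundary means that near each boundary point the domain is, in suitable real orthonormal coordinates, the region above the graph of a continuous function.

We turn to the constant. Let $\pi:\wh D\to\C^n$ be the projection. Call $q\in\partial D$ a \emph{contact point} if there are open balls $B^-\subset D\subset B^+$ with $q\in\partial B^-\cap\partial B^+$.

\begin{definition}
A bounded domain $D\subset\C^n$ is \emph{tame} if at least one of the following holds.
\begin{itemize}
\item[\rm(T1)] There are a ball $B$ and a component $W$ of $D\cap B$ such that $B\setminus W$ is not pluripolar and $W$ is also a component of $\pi^{-1}(B)$.
\item[\rm(T2)] The set of contact points has positive $(2n-1)$-dimensional Hausdorff measure.
\end{itemize}
\end{definition}

Pseudoconvexity says that the whole boundary survives in the envelope, whereas (T1) asks this of one arbitrarily small piece. Every bounded pseudoconvex domain satisfies (T1), with $B\Supset D$ and $W=D$. Every bounded domain with $C^{1,1}$ boundary satisfies (T2), as we check in Section \ref{applications}.

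\begin{theorem}\label{constant}
In the setting of Theorem \ref{domain}, the following hold.
\begin{itemize}
\item[\rm(i)] The constant $\lambda$ depends only on the pair $(D_1,D_2)$. In particular, $\lambda=1$ if $D_1$ and $D_2$ are biholomorphic.
\item[\rm(ii)] If $D_1$ is tame, then $\lambda\ge1$. If $D_2$ is tame, then $\lambda\le1$.
\item[\rm(iii)] Suppose that $U=D_1$, and that $D_1$ is tame or has at least one contact point. Then $\lambda=1$, and $f$ is a biholomorphism onto the complement of a Bergman-negligible subset of $D_2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{smooth}
Every local holomorphic Bergman isometry between bounded domains in $\C^n$ with $C^{1,1}$ boundary has $\lambda=1$ and extends to a biholomorphism between them.
\end{corollary}

The corollary settles the one-factor case of \cite[Question 4.1]{Y26}. By Mok's theorem, part (iii) answers \cite[Question 1.2]{ETX26} affirmatively for every complete target, provided the source is a bounded domain that is tame or has a contact point. We do not prove that $\lambda=1$ for two completely arbitrary bounded domains. Section \ref{further} discusses this remaining problem and shows that its approximate version is false.

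The plan of continuing the Bergman space by Calabi's method and then applying pluripotential theory is that of \cite{HL25,Y26}. We add two ingredients. First, a local isometry identifies the algebras of bounded holomorphic functions (Proposition \ref{extension}). This supplies global coordinates in the absence of completeness. Second, the growth of the Bergman kernel along a non-pluripolar piece of a pseudoconvex boundary cannot be cancelled by a plurisubharmonic function (Lemma \ref{vanishing}). This controls both the exceptional sets and the constant.

\section{Preliminaries}

Manifolds are connected unless stated otherwise. For a complex manifold $M$ of dimension $n$, let $\A(M)$ be the Hilbert space of square-integrable holomorphic $n$-forms. Let $K_M(x,y)$ be its reproducing kernel, and put $K_M(x)=K_M(x,x)$. Where $K_M\neq0$, set
\[\omega_M=\ddc\log K_M,\qquad \beta_M(x,y)=\frac{|K_M(x,y)|^2}{K_M(x)K_M(y)}.\]
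We write $K_j,\beta_j$ for the objects attached to $M_j$ or $D_j$. A \emph{Riemann domain} $(X,\pi)$ is a manifold with a locally biholomorphic map $\pi:X\to\C^n$. It is \emph{bounded} if $\pi$ is bounded. On $X$ we identify $n$-forms with functions by means of $\pi$. The Jacobian determinant of a map $\sigma$ is denoted by $J\sigma$.

Pluripolar means locally pluripolar. By Josefson's theorem \cite{J78}, countable unions of such sets are pluripolar. If $E\subset M$ is closed and pluripolar, then $M\setminus E$ is connected and the restriction $\A(M)\to\A(M\setminus E)$ is unitary (cf.\ \cite[Lemma 1]{I04}).

A domain $M$ in a Stein manifold $S$ has an envelope of holomorphy $\wh M\supset M$, which is a Stein manifold spread over $S$ \cite{R63}. Holomorphic functions on $M$ extend to $\wh M$ with the same range, and holomorphic maps into Stein manifolds extend as well. So do holomorphic $n$-forms, because the canonical bundle of $S$ is a direct summand of a trivial bundle.

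\begin{definition}
Let $M_1,M_2$ be complex manifolds of dimension $n$, and let $U\subset M_1$ be a nonempty connected open set. A holomorphic map $f:U\to M_2$ is a \emph{local holomorphic Bergman isometry} with constant $\lambda>0$ if $\omega_{M_1}$ and $\omega_{M_2}$ are defined and positive on $U$ and $f(U)$ respectively, and $f^*\omega_{M_2}=\lambda\omega_{M_1}$.
\end{definition}

Such a map is locally biholomorphic, and its local inverses are isometries with constant $1/\lambda$. Fix $p\in U$. In local coordinates $\log K_2\circ f-\lambda\log K_1$ is pluriharmonic. By polarization there is a zero-free holomorphic function $g$ near $p$ such that, for $x,y$ near $p$,
\begin{equation}\label{polar}
K_2(f(x),f(y))=g(x)\overline{g(y)}K_1(x,y)^\lambda,\qquad
\beta_2(f(x),f(y))=\beta_1(x,y)^\lambda .
\end{equation}

We use Calabi's extension theorem \cite{C53} in the following form.

\begin{lemma}[Calabi]\label{calabi}
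Let $\Psi$ be a real analytic function on a complex manifold, and let $V$ be a germ of holomorphic map into a Hilbert space with $\|V\|^2=\Psi$. Then $V$ continues along every path, and the identity is preserved.
\end{lemma}

\begin{proof}
Any such germ at a point $x$ satisfies
\[\|\partial^\alpha V(x)\|^2=\partial^\alpha\bar\partial^\alpha\Psi(x)\le C(\alpha!)^2r^{-2|\alpha|},\]
where $C,r>0$ are locally uniform in $x$ and depend only on $\Psi$ and the chart. Hence the radii of convergence are bounded below along any path.
\end{proof}

The next proposition shows that there is no monodromy. The use of equality in the Cauchy--Schwarz inequality is borrowed from the injectivity proofs in \cite{M12,Y26}; compare also the Calabi-type theorem of \cite{ETX26}.

\begin{proposition}\label{extension}
Let $f:U\subset M_1\to M_2$ be a local holomorphic Bergman isometry with constant $\lambda$, and let $p\in U$. Let $\kappa_1\in\A(M_1)$ and $\kappa_2\in\A(M_2)$ be unit vectors proportional to $K_1(\cdot,p)$ and $K_2(\cdot,f(p))$. Put $N=M_1\setminus\{\kappa_1=0\}$.
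\begin{itemize}
\item[\rm(a)] There is a holomorphic map $V:N\to\A(M_2)^*$ such that $V(x)\phi=(\phi/\kappa_2)(f(x))$ for $x$ near $p$, and
\begin{equation}\label{norm}
\|V\|^2=\bigl(K_1/|\kappa_1|^2\bigr)^\lambda\quad\text{on }N.
\end{equation}
\item[\rm(b)] For every $\psi\in H^\infty(M_2)$, the function $\psi\circ f$ extends holomorphically to $M_1$. This defines an isometric algebra isomorphism $H^\infty(M_2)\to H^\infty(M_1)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Define $V$ near $p$ by the stated formula. By \eqref{polar},
\[\|V(x)\|^2=\beta_2(f(x),f(p))^{-1}=\beta_1(x,p)^{-\lambda},\]
which is \eqref{norm}. The right side is real analytic on $N$. By Lemma \ref{calabi}, $V$ extends to the universal cover $\wt N$, and $V(x)\kappa_2=1$ everywhere. Again by \eqref{polar},
\[|\langle V(x),V(y)\rangle|^2=\|V(x)\|^2\|V(y)\|^2\beta_1(x,y)^\lambda\]
near the base point. Both sides are real analytic on $\{\beta_1\ne0\}\subset\wt N\times\wt N$. This set is connected, since its complement is a proper analytic set in the variables $(x,\bar y)$. So the identity holds on all of it.

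If $x$ and $y$ lie over the same point of $N$, then $\beta_1(x,y)=1$, so $V(x)$ and $V(y)$ are proportional. Both take the value $1$ on $\kappa_2$, so they are equal. Thus $V$ descends to $N$.

(b) Put $\wt\psi(x)=V(x)(\psi\kappa_2)$, which equals $\psi(f(x))$ near $p$. For $k\geq1$ the identity $\wt\psi(x)^k=V(x)(\psi^k\kappa_2)$ holds near $p$, hence on $N$. Therefore $|\wt\psi(x)|^k\le\|V(x)\|\,\|\psi\|_\infty^k$. Letting $k\to\infty$ gives $|\wt\psi|\le\|\psi\|_\infty$, and $\wt\psi$ extends to $M_1$ by Riemann's theorem. A local inverse of $f$ gives the inverse homomorphism, which is also contractive.
\end{proof}

We also need two standard consequences of the $L^2$ estimates for $\bar\partial$.

\begin{lemma}\label{local}
Let $(X,\pi)$ be a Stein Riemann domain with $|\pi|\le L$.
\begin{itemize}
\item[\rm(a)] For $x\ne x'$ in $X$ there is $\phi\in\A(X)$ with $\phi(x)=0$ and $\phi(x')=1$.
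\item[\rm(b)] Let $B'\Subset B$ be balls, and let $W$ be a component of $\pi^{-1}(B)$. Then $K_W\le CK_X$ on $W\cap\pi^{-1}(B')$, where $C$ depends only on $n,L,B,B'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi$ be plurisubharmonic on $X$ and let $v$ be a $\bar\partial$-closed $(0,1)$-form. By H\"ormander's estimate on Stein manifolds \cite{De82}, one can solve $\bar\partial u=v$ with
\[\int_X|u|^2e^{-\varphi-|\pi|^2}\le\int_X|v|^2e^{-\varphi-|\pi|^2}\]
whenever the right side is finite. Put $\varphi_x=2n\log|\pi-\pi(x)|$. This function is bounded above, and $e^{-\varphi_x}$ is not integrable near $x$.

For (a), let $\chi$ be a cutoff function equal to $1$ near $x'$, whose compact support contains no other point of the fibers through $x$ and $x'$. Take $v=\bar\partial\chi$, $\varphi=\varphi_x+\varphi_{x'}$ and $\phi=\chi-u$.

For (b), fix $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline{B'}$. Given $x\in W\cap\pi^{-1}(B')$ and $\phi\in\A(W)$, extend $\phi_0=(\chi\circ\pi)\phi$ by zero to a smooth function on $X$. Take $v=\bar\partial\phi_0$ and $\varphi=\varphi_x$. Then $\phi_0-u$ is holomorphic, equals $\phi(x)$ at $x$, and has squared norm at most $C\|\phi\|^2$.
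\end{proof}

\section{The extension of local holomorphic Bergman isometries}

\subsection{On the exceptional set}

Pflug and Zwonek \cite[Theorem 1]{PZ02} proved the following. If $\Omega\subset\C^n$ is a bounded pseudoconvex domain and $K_\Omega$ is bounded near $b\in\partial\Omega$, then the complement of $\Omega$ is pluripolar near $b$. We strengthen this by allowing a plurisubharmonic correction. The result is also a local counterpart of \cite[Lemma 3.1]{Y26}.

\begin{lemma}\label{vanishing}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain and $B$ a ball that meets $\Omega$. Suppose that $u\not\equiv-\infty$ is plurisubharmonic on $\Omega\cap B$ and that $u+\log K_\Omega$ is bounded above there. Then $B\setminus\Omega$ is pluripolar.
\end{lemma}

\begin{proof}
Since $K_\Omega\ge1/\Vol(\Omega)$, the function $u$ is bounded above. Fix $a\in\Omega\cap B$ with $u(a)>-\infty$, and let $\ell$ be a complex line through $a$. We first show that $(B\cap\ell)\setminus\Omega$ is polar.

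Let $G$ be the component of $\Omega\cap\ell$ containing $a$, and let $G'$ be the component of $G\cap B$ containing $a$. Denote by $m_z$ the harmonic measure of $G$ at $z$. The Ohsawa--Takegoshi theorem \cite{OT87} and Suita's inequality \cite{Bl13} give, respectively, the two estimates
\[K_\Omega(z)\ge cK_G(z)\ge c'\exp\Bigl(-2\int_{\partial G}\log|\zeta-z|\,dm_z(\zeta)\Bigr),\qquad z\in G,\]
with $c,c'>0$. If $z$ tends to a point $\zeta_0\in\partial G$ that is regular for the Dirichlet problem, then $m_z\to\delta_{\zeta_0}$ weakly. Hence $K_\Omega(z)\to\infty$, and $u(z)\to-\infty$ if $\zeta_0\in B$.

By Kellogg's theorem there is a subharmonic function $w\not\equiv-\infty$ on $\ell$ that equals $-\infty$ at all irregular points. Then $u+w$ tends to $-\infty$ from within $G'$ at every point of $\partial G'\cap B\subset\partial G$. Extended by $-\infty$ outside $G'$, it is subharmonic on the disc $B\cap\ell$ and is not identically $-\infty$. So $(B\cap\ell)\setminus G'$ is polar, which proves the claim.

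Now let $b\in B\setminus\Omega$. By the claim, $b\in\partial\Omega$. Choose holomorphic coordinates $(t,s)\in\C\times\C^{n-1}$ centered at $b$ in which the lines through $a$ are $\{s=\text{const}\}$. Polar sets have length zero, so there are small $r,r'>0$ such that $P=\{|t|\le r,\ |s|\le r'\}$ lies in $B$ and $P_0=\{|t|=r,\ |s|\le r'\}$ lies in $\Omega$.

Let $\phi\in\A(\Omega)$. For almost every $s$, the function $\phi(\cdot,s)$ is square-integrable and holomorphic off a closed polar set, so it extends across that set. The maximum principle and continuity give $|\phi|\le\max_{P_0}|\phi|\le C\|\phi\|$ on $P\cap\Omega$. Thus $K_\Omega$ is bounded near $b$, and the theorem of Pflug and Zwonek applies.
\end{proof}

For $\kappa=1$, the next proposition is essentially Irgens' theorem on $L^2$-envelopes \cite{I04}, which is the tool used in \cite{Y26}. Here only quotients are required to extend.

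\begin{proposition}\label{continuation}
Let $(X,\pi)$ be a bounded Stein Riemann domain and $(Y,\sigma)$ a Riemann domain. Let $f$ be a germ at $p\in Y$ of a holomorphic map to $X$ with $\pi\circ f=\sigma$. Let $\kappa\in\cO(X)$ with $\kappa(f(p))\ne0$. Suppose that for every $\phi\in\A(X)$ the germ $(\phi/\kappa)\circ f$ extends to a function $T\phi\in\cO(Y)$. Then $f$ extends to a locally biholomorphic map $Y\setminus E\to X$, where $E$ is closed and pluripolar.
\end{proposition}

\begin{proof}
By the closed graph theorem, $T:\A(X)\to\cO(Y)$ is continuous. Hence $\sup_{\|\phi\|\le1}|T\phi|$ is locally bounded on $Y$.

Let $\Gamma$ be the component of $\{(y,x)\in Y\times X:\sigma(y)=\pi(x)\}$ that contains $(p,f(p))$. It is a manifold whose projections to $Y$ and $X$ are locally biholomorphic. By the identity theorem,
\begin{equation}\label{graph}
\phi(x)=\kappa(x)\,T\phi(y)\qquad\text{for }(y,x)\in\Gamma,\ \phi\in\A(X).
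\end{equation}
Lemma \ref{local}(a) shows first that $\kappa(x)\ne0$ on $\Gamma$, and then that $y$ determines $x$. Thus $\Gamma$ is the graph of a locally biholomorphic map $F:Y'\to X$ on an open set $Y'\subset Y$.

Let $y_0\in\overline{Y'}$. Choose a neighborhood $O\Subset Y$ of $y_0$ which $\sigma$ maps biholomorphically onto a ball $B$ centered at $\sigma(y_0)$, and let $B'$ be a smaller concentric ball. Pick $y_1\in O\cap Y'$ with $\sigma(y_1)\in B'$, and let $W$ be the component of $\pi^{-1}(B)$ containing $F(y_1)$. The connected set
\[\bigl\{\bigl((\sigma|_O)^{-1}(\pi(x)),x\bigr):x\in W\bigr\}\]
meets $\Gamma$, so it lies in $\Gamma$. It follows that $\pi$ is injective on $W$ and that $\Omega:=\pi(W)\subset\sigma(O\cap Y')$. Since $W$ is Stein, $\Omega$ is pseudoconvex. By Lemma \ref{local}(b) and \eqref{graph},
\[K_W\le CK_X\le C'|\kappa|^2\quad\text{on }W\cap\pi^{-1}(B').\]
As $\kappa$ has no zeros on $W$, Lemma \ref{vanishing} applies with $u=-\log|\kappa|^2\circ(\pi|_W)^{-1}$. So $B'\setminus\Omega$ is pluripolar, and therefore $Y\setminus Y'$ is pluripolar near $y_0$. In particular $\overline{Y'}$ is open. Hence $\overline{Y'}=Y$, and $E=Y\setminus Y'$ is pluripolar.
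\end{proof}

\subsection{Envelopes of holomorphy and the Stein case}

\begin{proof}[Proof of Theorems \ref{domain} and \ref{stein}]
By Proposition \ref{extension}(b), both manifolds admit a bounded holomorphic map to $\C^n$ of generic rank $n$. Let $\pi$ be such a map on $M_2$, and let $\sigma$ be the extension of $\pi\circ f$ to $M_1$. Both extend to bounded maps on the envelopes. Choose $p\in U$ such that $\pi$ has rank $n$ at $f(p)$, and let $\kappa_1,\kappa_2,V$ be as in Proposition \ref{extension}.

Let $X\subset\wh M_2$ be the complement of the critical set of $\pi$. That set is empty or a hypersurface, so $(X,\pi)$ is a bounded Stein Riemann domain. The space $\A(X)=\A(\wh M_2)$ restricts into $\A(M_2)$. The form $\kappa_2$ extends to $\wh M_2$ and so defines a function $\kappa\in\cO(X)$.

On the Stein manifold containing $M_1$, choose a holomorphic section $\theta$ of the anticanonical bundle with $\theta(p)\neq0$. Fix an integer $m\ge\lambda$ and put $s=(\theta\kappa_1)^m\in\cO(M_1)$. By \eqref{norm}, for each $\phi\in\A(X)$ the function $s\cdot V(\cdot)\phi$ is locally bounded near $\{\kappa_1=0\}$. It therefore extends holomorphically to $M_1$, and then to $\wh M_1$. Consequently $(\phi/\kappa_2)\circ f$ extends holomorphically to
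\[Y=\{y\in\wh M_1: s(y)\ne0,\ \sigma\text{ has rank $n$ at }y\}.\]
By Proposition \ref{continuation}, the germ of $f$ at $p$ extends to a locally biholomorphic map $F:Y_1\to\wh M_2$, where $Y_1\subset\wh M_1$ is open with pluripolar complement.

In the same way the inverse germ extends to $G:Y_2\to\wh M_1$. The open sets $F^{-1}(Y_2)$ and $G^{-1}(Y_1)$ have pluripolar complements $E_1$ and $E_2$, so they are connected. By the identity theorem, $G\circ F=\id$ on the first and $F\circ G=\id$ on the second. Thus $F:\wh M_1\setminus E_1\to\wh M_2\setminus E_2$ is biholomorphic.

Since $U\setminus E_1$ is connected, $F$ and $f$ agree on it. Together they define a locally biholomorphic map on $(\wh M_1\setminus E_1)\cup U$. This map is injective. Otherwise two disjoint open sets would be mapped biholomorphically onto the same set, and two points outside $E_1$ would have the same image. So we may shrink $E_1$ and $E_2$ to achieve $E_1\cap U=\emptyset$.

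If $U=D_1$ in Theorem \ref{domain}, then $f$ extends to a holomorphic map $\wh D_1\to\wh D_2$. Its Jacobian extends $Jf$ and hence has no zeros. The preceding paragraph, with $\wh D_1$ in place of $U$, gives $E_1=\emptyset$.

Finally, closed pluripolar sets are removable, so
\begin{equation}\label{unitary}
F^*:\A(\wh M_2)\to\A(\wh M_1)\quad\text{is unitary.}
\end{equation}
If both $M_j$ are Stein, then $\wh M_j=M_j$, and \eqref{unitary} gives $f^*\omega_{M_2}=\omega_{M_1}$. Hence $\lambda=1$.
\end{proof}

\begin{remark}\label{sharp}
{\rm Let $R$ be a compact Riemann surface of genus two with its Weierstrass points removed. It is Stein, and $\omega_R$ is the pullback of the Fubini--Study metric under the two-sheeted canonical map. Take a rotation of $\mathbb P^1$ that does not preserve the six branch values, and lift it locally to an isometry $f_0$ of $R$. Every continuation of $f_0$ has a square-root singularity at some fixed point of $R$, so $f_0$ does not extend to the complement of a closed polar set. The germ $f_0\times\id$ on $R\times\Delta^{n-1}$, where $\Delta$ is the unit disc, shows that rank $n-1$ does not suffice in Theorem \ref{stein}.}
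\end{remark}

\subsection{The case $\lambda=1$}

We adapt the moment argument of \cite{ETX25} and \cite[Section 3.4]{Y26}; see also \cite{BGNX26}. Neither domain need map into the other, so we compare measures on two graphs in $\C^{2n}$. For related results on linear isometries of $A^p$ spaces, see \cite{DNWZ22}.

\begin{proof}[Proof of Theorem \ref{bonafide}]
If $X$ exists, then $\omega_{D_j}=\iota_j^*\omega_X$, and so $\lambda=1$.

Conversely, let $\lambda=1$. By Proposition \ref{extension}(b), $f$ and its local inverse at $f(p)$ extend to bounded holomorphic maps $\sigma:D_1\to\C^n$ and $\rho:D_2\to\C^n$. Put $h=1/g$ in \eqref{polar}. On a small ball about $p$, the space of restrictions of $\A(D_1)$ and the space $\{h\cdot\phi\circ f:\phi\in\A(D_2)\}$, with their inherited norms, have the same reproducing kernel. Hence there is a unitary map $S:\A(D_2)\to\A(D_1)$ with $S\phi=h\cdot\phi\circ f$ near $p$. In particular $h=S1$ extends to $D_1$.

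For a holomorphic polynomial $P$ on $\C^{2n}$ we have $S\bigl(P(\rho,\id)\phi\bigr)=P(\id,\sigma)S\phi$, since this holds near $p$. As $S$ is unitary,
\begin{equation}\label{moment}
\int_{D_1}\chi(z,\sigma(z))\,S\phi(z)\,\overline{h(z)}\,dV(z)=\int_{D_2}\chi(\rho(w),w)\,\phi(w)\,dV(w)
\end{equation}
whenever $\chi=P\overline Q$ with $P,Q$ holomorphic polynomials. Each side is the integral of $\chi$ against a finite measure with compact support. By the Stone--Weierstrass theorem the two measures agree, so \eqref{moment} holds for all bounded Borel functions $\chi$.

Take $\phi=1$. The common measure is carried by both graphs. Since $h\ne0$ almost everywhere, almost every $z\in D_1$ satisfies $\sigma(z)\in D_2$ and $\rho(\sigma(z))=z$. The symmetric statement holds on $D_2$. Thus the open sets $D_1'=\sigma^{-1}(D_2)$ and $D_2'=\rho^{-1}(D_1)$ have full measure in $D_1$ and $D_2$. By continuity, $\sigma:D_1'\to D_2'$ is biholomorphic with inverse $\rho$.

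Changing variables in \eqref{moment} gives $S\phi\cdot\bar h=|J\sigma|^2\,\phi\circ\sigma$ on $D_1'$. For $\phi=1$ this yields $|h|=|J\sigma|$ on $D_1'$, and hence on the connected set $D_1$. So $h=cJ\sigma$ for a constant $c$ with $|c|=1$, and
\begin{equation}\label{glue}
\bar c\,S\phi=J\sigma\cdot\phi\circ\sigma\quad\text{on all of }D_1'.
\end{equation}
Glue $D_1$ to $D_2$ along $\sigma:D_1'\to D_2'$. The graph of this map is closed in $D_1\times D_2$, so the result is a Hausdorff complex manifold $X$. The complement of each $D_j$ in $X$ has measure zero. By \eqref{glue}, the forms $\bar c\,S\phi\,dz$ and $\phi\,dw$ define one holomorphic form on $X$. Since $S$ is onto, both complements are Bergman-negligible. Also $U\subset D_1'$, so $\iota_2\circ f=\iota_1$ on $U$.

Now assume that the boundaries are continuous. By density, $\sigma(D_1)\subset\overline{D_2}$. Suppose that $\sigma(z_0)\in\partial D_2$. There are a ball $O$ about $z_0$ and a vector $e$ such that $\sigma+\varepsilon e$ maps $O$ into $D_2$ for all small $\varepsilon>0$. The maps $\rho\circ(\sigma+\varepsilon e)$ are uniformly bounded and converge to the identity on $O\cap D_1'$ as $\varepsilon\to0$. By Vitali's theorem they do so locally uniformly on $O$. Their Jacobians are multiples of $J\sigma$, so $J\sigma(z_0)\ne0$. Then $\sigma(z_0)$ lies in the interior of $\overline{D_2}$, which is $D_2$. This is a contradiction. Hence $D_1'=D_1$, and likewise $D_2'=D_2$.
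\end{proof}

\begin{remark}
{\rm The larger manifold $X$ is needed in the statement. For $n\ge2$, remove from the unit ball one or the other of two opposite closed hemispheres of $\{|z|=1/2\}$. By Hartogs' theorem both domains have the Bergman metric of the ball. Their intersection is disconnected, so its complement is Bergman-negligible in neither of them.}
\end{remark}

\section{Rigidity of the isometric constant}

\subsection{Uniqueness of the constant}

The invariant used below is modeled on the Wallach set of a bounded symmetric domain.

\begin{proof}[Proof of Theorem \ref{constant}(i)]
Call a real analytic function on a bounded domain $D$ a \emph{squared norm} if near some point it equals $\|V\|^2$ for a holomorphic map $V$ into a Hilbert space. By Lemma \ref{calabi}, this then holds near every point. Let $\mathcal T(D)$ be the set of $t>0$ such that $(1-|\psi|^2)K_D^t$ is a squared norm for all $\psi\in H^\infty(D)$ with $\|\psi\|_\infty\le1$.

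We have $1\in\mathcal T(D)$. Indeed, let $e_z\in\A(D)^*$ be evaluation at $z$, and let $A$ be the transpose of multiplication by $\psi$. Then $\|A\|\le1$ and $Ae_z=\psi(z)e_z$, so
\[(1-|\psi(z)|^2)K_D(z)=\|(I-A^*A)^{1/2}e_z\|^2.\]
On the other hand, the logarithm of a squared norm is plurisubharmonic. Fix $a\in D$ and take $\psi=(z_1-a_1)/\diam D$. This gives $t\,\partial_1\bar\partial_1\log K_D(a)\ge(\diam D)^{-2}$ for all $t\in\mathcal T(D)$. Hence $\tau(D):=\inf\mathcal T(D)$ lies in $(0,1]$.

By \eqref{polar}, $K_2^t\circ f=|g^t|^2K_1^{\lambda t}$ near $p$. With Proposition \ref{extension}(b) this shows that $\mathcal T(D_1)=\lambda\mathcal T(D_2)$. Therefore $\lambda=\tau(D_1)/\tau(D_2)$, which does not depend on $f$. The last assertion follows because a biholomorphism has constant $1$.
\end{proof}

\subsection{Tame domains}

We always have $K_{\wh D}\le K_D$ on $D$. The boundary conditions provide a reverse inequality on part of $D$. Suppose that (T1) holds. Then $W$ is pseudoconvex, being a component of the Stein open set $\pi^{-1}(B)$. Choose a concentric ball $B'\Subset B$ that meets $W$ and for which $B'\setminus W$ is not pluripolar. By Lemma \ref{local}(b),
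\begin{equation}\label{comparison}
K_{\wh D}\le K_D\le K_W\le CK_{\wh D}\quad\text{on }W\cap B'.
\end{equation}
At a contact point there is the following substitute.

\begin{lemma}\label{contact}
Suppose that $\{|z|^2<2r\re z_1\}\subset D\subset\{|z|^2<2R\re z_1\}$. There is $C=C(n,r,R)$ such that, whenever $|a|^2<r\re a_1$,
\[C^{-1}(\re a_1)^{-n-1}\le K_{\wh D}(a)\le K_D(a)\le C(\re a_1)^{-n-1}.\]
\end{lemma}

\begin{proof}
Put $t=\re a_1<r$ and write $z=(z_1,z')$. The map
\[\Phi(z)=\frac{\bigl(z_1-a_1,\ \sqrt t\,(z'-a')\bigr)}{z_1+\bar a_1}\]
is a biholomorphism of $\{\re z_1>0\}$ onto $\Delta\times\C^{n-1}$, with $\Phi(a)=0$ and $|J\Phi(a)|^2=4^{-n}t^{-n-1}$. On the outer ball we have $|z_1+\bar a_1|\ge\re z_1+t$ and $|z'-a'|\le\sqrt{2R}\,(\sqrt{\re z_1}+\sqrt t)$. So $|\Phi|$ is bounded there by a constant depending only on $R$. By convexity, $\pi(\wh D)$ lies in the outer ball.

If $|\Phi(z)|<c\le1/2$, then $|z_1+\bar a_1|\le4t$. Hence $|z_1-a_1|\le4ct$ and $|z'-a'|\le4c\sqrt t$. Since $|a|^2<rt$, the set $W=\{|\Phi|<c\}$ lies in the inner ball if $c=c(r)$ is small. Then $W\subset D\subset\wh D$ is the image of a section of $\Phi\circ\pi$ over the whole ball of radius $c$, so it is a component of the preimage of that ball. Lemma \ref{local}(b), applied to $(\wh D,\Phi\circ\pi)$, gives
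\[K_{\wh D}(a)\le K_D(a)\le K_W(a)\le C'K_{\wh D}(a).\]
By the transformation law, $K_W(a)$ is $t^{-n-1}$ times a constant depending only on $n$ and $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}(ii)]
The second assertion follows from the first applied to a local inverse. So let $D_1$ be tame, and suppose that $\lambda<1$.

Let $\kappa_1,N,V$ be as in Proposition \ref{extension}, and let $\sigma:D_1\to\C^n$ extend $f$. Put $v=V(\cdot)1$, which equals $1/(\kappa_2\circ f)$ near $p$. By \eqref{unitary}, each unit vector $\phi\in\A(\wh D_1)$ is $F^*\phi'$ for a unit vector $\phi'\in\A(\wh D_2)$. The identity $v\phi=J\sigma\cdot V(\cdot)(\phi'|_{D_2})$ holds near $p$, hence on $N$. Taking the supremum over $\phi$ and using \eqref{norm}, we obtain
\[|v|^2K_{\wh D_1}\le|J\sigma|^2\bigl(K_1/|\kappa_1|^2\bigr)^\lambda\quad\text{on }N.\]
By \eqref{norm}, $\kappa_1v$ extends holomorphically to $D_1$. Thus
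\[u=\frac1{1-\lambda}\log\frac{|v|^2|\kappa_1|^{2\lambda}}{|J\sigma|^2}\]
is pluriharmonic off a proper analytic subset $Z$ of $D_1$, and
\begin{equation}\label{key}
u+\log K_1\le\frac1{1-\lambda}\log\frac{K_1}{K_{\wh D_1}}\quad\text{on }D_1\setminus Z.
\end{equation}
Let $O\subset D_1$ be an open set on which $K_1/K_{\wh D_1}$ is bounded. Then $u$ is bounded above on $O\setminus Z$. So it extends to a plurisubharmonic function on $O$, finite off $Z$, and $u+\log K_1$ is bounded above on $O$.

If (T1) holds, take $O=W\cap B'$. By \eqref{comparison}, $u+\log K_W$ is bounded above on $O$. Lemma \ref{vanishing} then says that $B'\setminus W$ is pluripolar, a contradiction.

Suppose that (T2) holds. For some $0<r<R$, the compact set $Q_0$ of contact points that admit balls of radii $r$ and $R$ has positive measure. The inner unit normal $\nu_q$ is continuous on $Q_0$. Choose $q_0\in Q_0$ such that $Q=\{q\in Q_0:|q-q_0|\le\eta\}$ has positive measure for every $\eta>0$. Take real orthonormal coordinates $(x',x_{2n})$ with $q_0=0$ and $\nu_{q_0}=(0,1)$. Put
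\[\gamma(x')=\min_{q\in Q}\bigl(q_{2n}+|x'-q'|\bigr),\qquad
O=\{|x'|<2\eta,\ \gamma(x')<x_{2n}<3\eta\}.\]
Since $\gamma$ is Lipschitz and $\gamma(x')\le|x'|$, the set $O$ is a bounded Lipschitz domain.

For each $x\in O$ there is $q\in Q$ such that $|x-q|<6\eta$ and $x-q$ makes an angle less than $45^\circ$ with $\nu_{q_0}$. If $\eta$ is small, it follows that $|x-q|^2<r\,(x-q)\cdot\nu_q$. Hence $O\subset D_1$, and $K_1/K_{\wh D_1}$ is bounded on $O$ by Lemma \ref{contact}.

Each $q\in Q$ satisfies $\gamma(q')\le q_{2n}$ and $q\notin O$, so $q\in\partial O$. Comparison with the outer ball shows that $K_1\to\infty$ at $q$, and thus $u\to-\infty$ at $q$. By Dahlberg's theorem \cite{Da77}, harmonic measure and surface measure on the boundary of a bounded Lipschitz domain have the same null sets. So the subharmonic function $u$ is bounded above on $O$ and tends to $-\infty$ on a set of positive harmonic measure. This forces $u\equiv-\infty$, a contradiction.
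\end{proof}

\subsection{Global isometries}

\begin{proof}[Proof of Theorem \ref{constant}(iii)]
By Theorem \ref{domain}, $f$ is injective. Monotonicity of the Bergman kernel and \eqref{unitary} give
\[K_{\wh D_1}\le|Jf|^2K_2\circ f\le K_1\quad\text{on }D_1.\]
Hence $w=\log K_1-\log(|Jf|^2K_2\circ f)$ satisfies $0\le w\le\log(K_1/K_{\wh D_1})$, and $\ddc w=(1-\lambda)\omega_{D_1}$. Suppose that $\lambda\ne1$. Then $u=w/(1-\lambda)-\log K_1$ is pluriharmonic on $D_1$, and $u+\log K_1$ is bounded wherever $K_1/K_{\wh D_1}$ is bounded. Under (T1) this contradicts \eqref{comparison} and Lemma \ref{vanishing}.

In the remaining cases $D_1$ has a contact point, which we normalize as in Lemma \ref{contact}. That lemma applies to $a=(1/\zeta,0)$ whenever $\re\zeta>1/r$, and then $\re a_1=|\zeta|^{-2}\re\zeta$. So the harmonic function
\[H(\zeta)=u(1/\zeta,0)+2(n+1)\log|\zeta|\]
differs from $(n+1)\log\re\zeta$ by a bounded function on the half-plane $\{\re\zeta>1/r\}$. Thus $H$ is bounded near the boundary line and has logarithmic growth, but it is not bounded above. This contradicts the Phragm\'en--Lindel\"of principle.

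Hence $\lambda=1$. In Theorem \ref{bonafide} we now have $\iota_1(D_1)\subset\iota_2(D_2)\subset X$, so $D_2\setminus f(D_1)$ is Bergman-negligible.
\end{proof}

\subsection{Application to smooth domains}\label{applications}

\begin{proof}[Proof of Corollary \ref{smooth}]
By Theorems \ref{constant}(ii) and \ref{bonafide}, it suffices to verify (T2) for a bounded domain $D$ with $C^{1,1}$ boundary. Let $h(\xi)=\sup_{x\in D}x\cdot\xi$ be its support function on $\mathbb R^{2n}$. By Alexandrov's theorem and homogeneity, $h$ has a second order expansion at almost every unit vector $\xi$. For such $\xi$, the point $q=\nabla h(\xi)$ lies on $\partial D$ and has outer normal $\xi$. If $R$ is large, then for all unit vectors $\xi'$,
\[h(\xi')\le q\cdot\xi'+\tfrac R2|\xi'-\xi|^2=(q-R\xi)\cdot\xi'+R.\]
So $D$ lies in the ball of radius $R$ about $q-R\xi$. There is also an inner tangent ball at $q$, and thus $q$ is a contact point. The Gauss map of $\partial D$ is Lipschitz and sends the contact points onto a set of full measure in the sphere. Therefore the contact points have positive measure.
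\end{proof}

\subsection{Further discussions}\label{further}

By Theorem \ref{bonafide}, a complete description of local isometries between bounded domains in $\C^n$ now rests on one question, which we leave open.

\begin{question}
Is $\lambda=1$ in Theorem \ref{domain} for all bounded domains $D_1,D_2$?
\end{question}

For unbounded domains the answer is negative, since for $n\geq2$ every positive integer multiple of the Fubini--Study metric is locally the Bergman metric of such a domain \cite{BGNX26}. In a bounded counterexample, the domain with the larger metric could not be tame. Such a domain cannot be excluded by approximate information about the metric alone.

\begin{proposition}
Let $n\ge2$, $0<\lambda<1$ and $\varepsilon>0$. There is a domain $\Omega$ in the unit ball $\BB^n$ such that
$(1-\varepsilon)\omega_{\BB^n}\le\lambda\omega_\Omega\le(1+\varepsilon)\omega_{\BB^n}$ on $\Omega$.
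\end{proposition}

\begin{proof}
Let $d\mu=(1-|z|^2)^{(n+1)(1/\lambda-1)}dV$. The weighted Bergman kernel $K_\mu$ is a constant multiple of $K_{\BB^n}^{1/\lambda}$. Fix $0<\theta<1$. Divide the ball, from the center outwards, into concentric shells $S_0,S_1,\dots$ with $\mu(S_{j+1})=\theta\mu(S_j)$. Choose concentric open shells $S_j'\Subset S_j$ with $\Vol(S'_j)=\mu(S_j)$. For $\phi\in\cO(\BB^n)$ the spherical means of $|\phi|^2$ increase with the radius, so
\[\int_{S_j'}|\phi|^2dV\le\theta^{-1}\int_{S_{j+1}}|\phi|^2d\mu,\qquad
\int_{S_{j+1}'}|\phi|^2dV\ge\theta\int_{S_j}|\phi|^2d\mu .\]
Join $S_j'$ to $S_{j+1}'$ by radial tubes $T_j$ so thin that $\sum_j\int_{T_j}K_\mu\,dV\le1-\theta$. Let $\Omega=\bigcup_j(S_j'\cup T_j)$. By Hartogs' theorem every $\phi\in\cO(\Omega)$ extends to $\BB^n$, and
\[\theta\|\phi\|_{L^2(\mu)}^2\le\|\phi\|^2_{L^2(\Omega)}\le(\theta^{-1}+1-\theta)\|\phi\|_{L^2(\mu)}^2 .\]
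For either norm, the squared length of a vector $\xi$ at $z$ in the associated metric is
\[\frac{\sup\{|d\phi_z(\xi)|^2:\phi(z)=0,\ \|\phi\|\le1\}}{\sup\{|\phi(z)|^2:\|\phi\|\le1\}}.\]
The assertion follows by taking $\theta$ close to $1$.
\end{proof}

\end{document}
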